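\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Hess}{\operatorname{Hess}}

\title[The exact $\cL^p$ spectrum on conformally compact manifolds]{The exact $\cL^p$ spectrum of the Laplacian on conformally compact manifolds}
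\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the spectrum of the Laplace operator on $\cL^p$, $1\leq p\leq\infty$, over an arbitrary conformally compact manifold. It is the union of the $\cL^2$ eigenvalues and a family of parabolic regions, one for each limiting value of the sectional curvature at the boundary. This closes the gap between the inner and outer regions found by Charalambous and Rowlett. We prove the corresponding formula for differential forms of every degree. For functions we also determine which points of the spectrum are eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Conformal compactification goes back to Penrose's treatment of infinity in general relativity \cite{penrose}. Its Riemannian version has been a basic tool of conformal geometry since the work of Fefferman and Graham \cite{FG}. For spectral theory, conformally compact manifolds generalize convex cocompact hyperbolic manifolds in two ways. The geometry of a compact part is arbitrary, and the curvature at infinity may depend on the direction.

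Let $\overline M$ be a smooth, compact, connected manifold of dimension $n+1\geq2$, with interior $M$ and non-empty, possibly disconnected, boundary $Y$. Let $\overline g$ be a smooth Riemannian metric on $\overline M$. Let $\rho$ be a boundary defining function, that is, a smooth function which is positive on $M$ and vanishes to exactly first order on $Y$. Then $M$ with the complete metric
\[ g=\rho^{-2}\,\overline g \]
is called \emph{conformally compact}. We write $\alpha$ for the restriction of $|d\rho|_{\overline g}$ to $Y$, and $\alpha_0$ and $\alpha_1$ for its minimum and maximum. At $y\in Y$ the sectional curvatures have the limit $-\alpha(y)^2$. If $\alpha$ is constant, $M$ is \emph{asymptotically hyperbolic}.

Let $\Delta=dd^*+d^*d$ be the Laplace operator. Its $\cL^2$ theory is well developed. Mazzeo \cite{mazzeo88} computed the essential spectrum on forms of every degree; on functions it is $[n^2\alpha_0^2/4,\infty)$. In \cite{mazzeo91} he excluded eigenvalues in the interior of this ray by proving unique continuation at infinity. Mazzeo and Melrose \cite{MM} continued the resolvent meromorphically in the asymptotically hyperbolic case. For variable $\alpha$, Borthwick \cite{borthwick} described the resolvent kernel, proved a limiting absorption principle and constructed generalized eigenfunctions.

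Since the curvature is bounded, the heat operators $e^{-t\Delta}$ define a strongly continuous semigroup on $\cL^p$ for $1\leq p<\infty$, on functions and on forms; see \cite{davies,ChLu}. We denote its generator by $-\Delta_p$, and we let $\Delta_\infty$ be the adjoint of $\Delta_1$. The $\cL^p$ \emph{spectrum} is the spectrum of $\Delta_p$. The \emph{essential spectrum} is the set of $\lambda\in\C$ for which $\Delta_p-\lambda$ is not Fredholm. By duality, both sets are unchanged when $p$ is replaced by its conjugate exponent $p'$.

The $\cL^p$ spectrum is independent of $p$ for many Schr\"odinger operators on euclidean space, by Hempel and Voigt \cite{HV}. Sturm \cite{sturm} proved the same for the Laplacian when the Ricci curvature is bounded below and the volume grows uniformly subexponentially. Exponential growth changes the picture. Davies, Simon and Taylor \cite{DST} showed that on hyperbolic space, and on its geometrically finite quotients without cusps, the spectrum is a parabolic region depending on $p$, together with finitely many eigenvalues. Taylor \cite{taylor} treated symmetric spaces of noncompact type. For forms, Charalambous and Lu \cite{ChLu} computed the spectrum of hyperbolic space. Siasos \cite{siasos} extended this, outside the middle degree, to cusp-free quotients with finitely many isolated eigenvalues and to certain warped products with none. On asymptotically hyperbolic manifolds, Lee \cite{lee} found the sharp Fredholm range for formally self-adjoint geometric operators on weighted $\cL^p$ Sobolev spaces, $1<p<\infty$.

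The closest work to ours is that of Charalambous and Rowlett \cite{ChRo}, who studied functions on general conformally compact manifolds. For $p\neq2$ put
\begin{equation}\label{eq:Sigma}
\Sigma_p=\bigcup_{A\in\alpha^2(Y)}\left\{\lambda\in\C:\ \Rea\lambda\geq\frac{(\Ima\lambda)^2}{An^2(1-2/p)^2}+\frac{An^2}{pp'}\right\},
\end{equation}
and put $\Sigma_2=[n^2\alpha_0^2/4,\infty)$. They proved that the $\cL^p$ spectrum contains $\Sigma_p$, and that for $p\neq2$ it is contained in
\[
\left\{\lambda\in\C:\ \Rea\lambda\geq\frac{(\Ima\lambda)^2}{\alpha_1^2n^2(1-2/p)^2}+\lambda_1-\frac{\alpha_1^2n^2(1-2/p)^2}{4}\right\},
\]
where $\lambda_1$ is the bottom of the $\cL^2$ spectrum. These two sets agree only if $\alpha$ is constant and there are no isolated $\cL^2$ eigenvalues. In every other case an unbounded open set lies between them, and \cite[\S5]{ChRo} raises the problem of finding the spectrum when the curvature at infinity varies.

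We solve this problem for all $p$, with no further hypothesis on $M$. The answer is simplest for $p=1$.

\begin{thm}\label{th1}
Let $M$ be a conformally compact manifold of dimension $n+1$. The spectrum of the Laplace operator on $\cL^1(M)$, and on $\cL^\infty(M)$, is equal to
\[ \left\{\lambda\in\C:\ \Rea\lambda\geq\frac{(\Ima\lambda)^2}{n^2\alpha_1^2}\right\}. \]
\end{thm}

For general $p$, let $\cE$ be the set of $\cL^2$ eigenvalues on functions. Since $M$ is complete and has infinite volume, $\cE\subset(0,\infty)$. The real points of $\Sigma_p$ form the ray $[\ell_p,\infty)$, where
\[ \ell_p=\frac{n^2\alpha_0^2}{pp'}. \]

\begin{thm}\label{th2}
Let $M$ be a conformally compact manifold of dimension $n+1$, and let $1\leq p\leq\infty$. The spectrum of the Laplace operator on $\cL^p(M)$ is equal to
\[ \Sigma_p\cup\cE, \]
and the essential spectrum is equal to $\Sigma_p$. The remaining points of the spectrum, those of $\cE\cap(0,\ell_p)$, are simple poles of the resolvent. They have the same finite dimensional eigenspaces in $\cL^p$ as in $\cL^2$.
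\end{thm}

Thus the essential spectrum sees only $\alpha_0$ when $p=2$, and only $\alpha_1$ when $p=1$ or $p=\infty$. Any other single exponent detects all the limiting curvatures.

\begin{cor}\label{cor1}
Let $1<p<\infty$, $p\neq2$, and $A>0$. Then $A\in\alpha^2(Y)$ if and only if the $\cL^p$ spectrum on functions contains the point
\[ An^2\left(\frac{2}{pp'}+i\,\frac{|1-2/p|}{\sqrt{pp'}}\right). \]
\end{cor}

We obtain Theorem \ref{th2} as the case $k=0$ of a result for $k$-forms. When $k>0$ we take $M$ to be oriented, so by the Hodge star it is enough to consider $0\leq k\leq(n+1)/2$. Set
\[
\gamma_p=n\left|\frac1p-\frac12\right|,\qquad \mu_k=\left(\frac n2-k\right)^2,\qquad Q_{p,k}=\{\mu_k+z^2:\ |\Ima z|\leq\gamma_p\}.
\]
Let $Z_k=\{0\}$ if $2k=n+1$, and $Z_k=\emptyset$ otherwise. Define
\[ \Sigma_{p,k}=Z_k\cup\bigcup_{A\in\alpha^2(Y)}A\,Q_{p,k}. \]
Separating real and imaginary parts shows that $\Sigma_{p,0}=\Sigma_p$.

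\begin{thm}\label{th3}
Let $M$ be a conformally compact manifold of dimension $n+1$, let $0\leq k\leq(n+1)/2$, and let $1\leq p\leq\infty$. The $\cL^p$ spectrum $\sigma(p,k)$ of the Laplace operator on $k$-forms is
\[ \sigma(p,k)=\Sigma_{p,k}\cup\sigma(2,k), \]
and the essential spectrum is $\Sigma_{p,k}$. Every other point of $\sigma(p,k)$ is a simple pole of the resolvent, with the same finite dimensional eigenspace in $\cL^p$ as in $\cL^2$.
\end{thm}

Our last result describes the eigenvalues on functions. It was shown in \cite{ChRo} that the set of $\cL^p$ eigenvalues contains $\cE$ for $p>2$ and is contained in $\cE$ for $p<2$.

\begin{thm}\label{th4}
Let $M$ be a conformally compact manifold of dimension $n+1$, and let $\Delta$ act on functions.
\begin{enumerate}[(i)]
\item For $2<p\leq\infty$, every interior point of $\Sigma_p$ is an $\cL^p$ eigenvalue of infinite multiplicity.
\item For $2<p<\infty$, the set of $\cL^p$ eigenvalues is the union of $\cE$ and the interior of $\Sigma_p$.
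\item The vertex $0$ of $\Sigma_\infty$ is an $\cL^\infty$ eigenvalue. The other boundary points of $\Sigma_\infty$ are all $\cL^\infty$ eigenvalues if $\{\alpha=\alpha_1\}$ has positive measure in $Y$. Otherwise none of them is.
\item For $1\leq p<2$, every $\cL^p$ eigenfunction lies in $\cL^2$. An $\cL^2$ eigenfunction $u\neq0$ with eigenvalue $\lambda$ lies in $\cL^p$ if $\lambda<\ell_p$, and does not if $\lambda>\ell_p$. If $\lambda=\ell_p$, it lies in $\cL^p$ if and only if
\[ \int_{U}\frac{|u_\pa(y)|^p}{\alpha(y)-\alpha_0}\,dy<\infty. \]
Here $u_\pa$ is the leading coefficient of $u$ at the boundary, defined by \eqref{eq:leading} on a neighborhood $U$ of $\{\alpha=\alpha_0\}$, and the integrand is read as zero where $u_\pa=0$.
\end{enumerate}
\end{thm}

\subsection{Organization and outline}
In \S\ref{s:construction} we describe the geometry near the boundary and construct approximate eigenforms. In \S\ref{s:resolvent} we invert $\Delta-\lambda$ on weighted $\cL^\infty$ spaces by rescaling at each boundary point. Using two weights together then gives the $\cL^p$ resolvent, including at $p=1$, and proves Theorems \ref{th1}, \ref{th2} and \ref{th3} and Corollary \ref{cor1}. Theorem \ref{th4} is proved in \S\ref{s:eigen}, and \S\ref{s:conclude} contains some final remarks.

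The principle that hyperbolic models at the boundary points govern Fredholm properties is that of \cite{MM,mazzeo88,lee}. We implement it by compactness arguments in the manner of L. Simon \cite{simon}, in place of a parametrix.

\section{Construction of approximate eigenforms}\label{s:construction}

We write $f_1\lesssim f_2$ if $f_1\leq Cf_2$ for a constant $C$, and $f_1\approx f_2$ if also $f_2\lesssim f_1$. Functions and forms are complex valued.

Put $x=\rho$. For a small $x_0\in(0,1)$, the flow of $\nabla^{\overline g}\rho/|d\rho|^2_{\overline g}$ identifies $\{\rho\leq x_0\}$ with a collar $[0,x_0]\times Y$ on which
\begin{equation}\label{eq:g}
g=\frac{dx^2}{a(x,y)^2x^2}+\frac{h(x,y,dy)}{x^2},\qquad a=|d\rho|_{\overline g},\qquad a(0,y)=\alpha(y).
\end{equation}
Here $h$ is a smooth family of metrics on $Y$. The volume element is comparable to $x^{-n-1}dx\,dy$. We fix a smooth cutoff $\chi(x)$ which equals $1$ near $x=0$ and vanishes for $x\geq x_0/2$. With $D=x\pa_x$, the Laplacian on functions is
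\begin{equation}\label{eq:Delta}
\Delta=-a^2D(D-n)+x\,c(x,y)D+x^2L.
\end{equation}
Here $L$ is a second order operator in $y$ with no zeroth order term, and all coefficients are smooth up to $x=0$.

On $k$-forms we use coordinates on $Y$ and the frame consisting of the forms $x^{-k}dy_I$ and $x^{-k}dx\wedge dy_J$. In this frame $\Delta$ is a polynomial of degree two in $D$ and the $x\pa_{y_i}$, with matrix coefficients that are smooth up to $x=0$. At a boundary point $(0,\eta)$ these coefficients are those of the Laplacian of the frozen metric
\[ g_\eta=\frac{dx^2}{\alpha(\eta)^2x^2}+\frac{h(0,\eta,dy)}{x^2}. \]

Let $\Hy=\{(x,y):x>0,\ y\in\R^n\}$ be hyperbolic space, with metric $g_\Hy=x^{-2}(dx^2+|dy|^2)$ and Laplacian $\Delta_\Hy$. Suppose that points $z_j=(x_j,y_j)\in M$ converge to $(0,\eta)$. Choose coordinates near $\eta$ in which $h(0,\eta,dy)=\alpha(\eta)^{-2}|dy|^2$, and put $\Phi_j(x,y)=(x_jx,\,y_j+x_jy)$. By \eqref{eq:g},
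\begin{equation}\label{eq:rescale}
\Phi_j^*g\to\alpha(\eta)^{-2}g_\Hy,\qquad \Delta_{\Phi_j^*g}\to\alpha(\eta)^2\Delta_\Hy,
\end{equation}
with smooth convergence of the coefficients on compact subsets of $\Hy$. In particular, $M$ has bounded geometry. Interior elliptic regularity therefore gives
\begin{equation}\label{eq:elliptic}
\|u\|_{\cC^{1,1/2}(B_z(1/2))}\lesssim\|u\|_{\cL^1(B_z(1))}+\|(\Delta-\lambda)u\|_{\cL^\infty(B_z(1))}
\end{equation}
on geodesic balls, uniformly in $z\in M$ and locally uniformly in $\lambda$. If $(\Delta-\lambda)u=0$ on $B_z(1)$, then derivatives of every order are bounded in the same way. It follows that \emph{an $\cL^p$ eigenform is bounded, and so lies in $\cL^q$ for every $q\geq p$}. Since $|d\log\rho|_g$ is bounded, the values of $\rho$ on a unit ball are uniformly comparable.

For $\delta\in\R$ we define Banach spaces of $k$-forms
\[ X_\delta=\{u:\ \|u\|_{X_\delta}=\|\rho^{-\delta}u\|_\infty<\infty\},\qquad \cD_\delta=\{u\in X_\delta:\ \Delta u\in X_\delta\}. \]
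Here $\Delta u$ is taken in the sense of distributions, and $\cD_\delta$ has the graph norm. These spaces decrease as $\delta$ increases, and $X_\delta\subset\cL^p$ if $\delta>n/p$.

\begin{lem}\label{le:start}
For each $\delta\in\R$, the map $\Delta+t:\cD_\delta\to X_\delta$ is bijective for all large $t>0$. For $1\leq p\leq\infty$, the domain of $\Delta_p$ is $\{u\in\cL^p:\Delta u\in\cL^p\}$.
\end{lem}

\begin{proof}
Let $c_0$ bound the curvature term in the Weitzenb\"ock formula. Kato's inequality gives $(\Delta+t-c_0)|u|\leq|(\Delta+t)u|$ in the weak sense. By \eqref{eq:Delta}, for large $t>c_0$ we have $(\Delta+t-c_0)\rho^{\delta'}\geq\rho^{\delta'}$ for both $\delta'=\delta$ and $\delta'=\delta-1$.

Given $f\in X_\delta$, solve $(\Delta+t)u_\eps=f$ on $\{\rho>\eps\}$ with all components of $u_\eps$ vanishing on the boundary. The maximum principle gives $|u_\eps|\leq\|f\|_{X_\delta}\rho^\delta$. By \eqref{eq:elliptic}, a subsequence converges to a solution in $\cD_\delta$ as $\eps\to0$. Next, suppose that $u\in X_\delta$ and $(\Delta+t)u=0$. For each $\eps>0$ the inequality $|u|\leq\eps\rho^{\delta-1}$ holds near $Y$, and hence on $M$ by the maximum principle. So $u=0$.

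The operator $\Delta_p$ is a restriction of the distributional Laplacian, and $\Delta_p+t$ is onto for large $t$. It therefore suffices to show that $\Delta+t$ annihilates no non-zero element of $\cL^p$. Such an element would lie in $X_0$, which the first part excludes.
\end{proof}

For $y\in Y$ and $\lambda\in\C$ define
\begin{equation}\label{eq:nu}
\nu=\nu(y,\lambda)=\sqrt{\mu_k-\lambda/\alpha(y)^2},\qquad \nu_*(\lambda)=\min_{y\in Y}\Rea\nu(y,\lambda).
\end{equation}
We take the root with $\Rea\nu\geq0$, and with $\Ima\nu\leq0$ if $\Rea\nu=0$. The function $\nu_*$ is continuous, and it is positive off the real axis. Since $\lambda\in\alpha(y)^2Q_{p,k}$ exactly when $\Rea\nu(y,\lambda)\leq\gamma_p$, we have
\begin{equation}\label{eq:Sigmanu}
\Sigma_{p,k}=\{\lambda:\ \nu_*(\lambda)\leq\gamma_p\}\cup Z_k .
\end{equation}

As in \cite{ChRo}, our approximate solutions are localized by a cutoff in the boundary variable. Unlike the functions used there, they extend all the way to $x=0$, and we will later correct them to exact solutions. For a smooth function $b$ supported in a coordinate chart of $Y$, put
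\begin{equation}\label{eq:F}
F_b=\chi(x)\,b(y)\,x^{n/2}\,\psi\cdot x^{-k}dy_1\wedge\dots\wedge dy_k,\qquad \psi=\frac{x^{-\nu}-x^{\nu}}{2\nu},
\end{equation}
with $\psi=-\log x$ where $\nu=0$.

\begin{lem}\label{le:approx}
Suppose that $\Rea\nu(y,\lambda)<\gamma$ on the support of $b$. Then $F_b$ is smooth on $M$, and
\[ F_b\in X_{n/2-\gamma},\qquad (\Delta-\lambda)F_b\in X_{n/2+1-\gamma}. \]
\end{lem}

\begin{proof}
We have $\psi=\int_0^{-\log x}\cosh(\nu r)\,dr$. This is an entire function of $\nu^2$, and $\nu^2$ is smooth in $y$. The functions $\psi$, $D\psi$ and $D^2\psi=\nu^2\psi$ are $O(x^{-\gamma})$, uniformly for $\nu^2$ in a complex neighborhood of its values on the support of $b$. By Cauchy's estimates, their $y$ derivatives are $O(x^{-\gamma})$ too.

Consequently every term of $\Delta F_b$ which contains a factor $x\pa_{y_i}$ is $O(x^{n/2+1-\gamma})$. The same is true of the error made by evaluating the coefficients of $\Delta$ at $x=0$. At $y=\eta$ and for small $x$, what remains is the Laplacian of $g_\eta$ applied to a form whose coefficient depends only on $x$. For $\omega=x^{\theta-k}dy_1\wedge\dots\wedge dy_k$ and the metric $g_\eta$, one computes
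\[ d^*\omega=0,\qquad d^*d\omega=-\alpha(\eta)^2(\theta-k)(\theta+k-n)\,\omega. \]
So this Laplacian acts on the coefficient of $x^{-k}dy_1\wedge\dots\wedge dy_k$ as $\alpha^2\big(\mu_k-(D-n/2)^2\big)$. It multiplies $x^{n/2}\psi$ by $\alpha^2(\mu_k-\nu^2)=\lambda$, which proves the lemma.
\end{proof}

\section{The resolvent set}\label{s:resolvent}

In this section we compute the spectrum. We use two known results.

\begin{thm}[Mazzeo \cite{mazzeo88}]\label{th:mazzeo}
The $\cL^2$ essential spectrum on $k$-forms over $M$ is $\Sigma_{2,k}=[\alpha_0^2\mu_k,\infty)\cup Z_k$. If $2k=n+1$, the space of $\cL^2$ harmonic $k$-forms is infinite dimensional.
\end{thm}

\begin{thm}[Davies, Simon and Taylor \cite{DST} for $k=0$; Charalambous and Lu {\cite[Theorem 1.2]{ChLu}}]\label{th:model}
For $1\leq p\leq\infty$ and $0\leq k\leq(n+1)/2$, the $\cL^p$ spectrum of $\Delta_\Hy$ on $k$-forms is $Q_{p,k}\cup Z_k$.
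\end{thm}

For $1\leq p<2$ let
\[ J_p=[n/p',\,n/p]=[n/2-\gamma_p,\,n/2+\gamma_p]. \]
We first turn Theorem \ref{th:model} into a Liouville theorem.

\begin{lem}\label{le:liouville}
Let $1\leq p<2$, $\lambda\notin Q_{p,k}\cup Z_k$, and $\delta_1,\delta_2\in J_p$. If a $k$-form $u$ on $\Hy$ satisfies $\Delta_\Hy u=\lambda u$ and $|u|\lesssim x^{\delta_1}+x^{\delta_2}$, then $u=0$.
\end{lem}

\begin{proof}
The hypotheses are preserved by dilations and by translations in $y$, so it suffices to show that $u$ vanishes at $o=(1,0)$. If $p=1$, put $q=1$. Otherwise choose $q\in(1,p)$ with $\lambda\notin Q_{q,k}$. By Theorem \ref{th:model}, $\overline\lambda$ is in the $\cL^q$ resolvent set of $\Delta_\Hy$.

Let $\phi\in\cC_c^\infty(\Hy)$ be radial about $o$. For a $k$-covector $e$ at $o$, let $f_e$ be $\phi$ times the radial parallel transport of $e$, and put $w_e=(\Delta_\Hy-\overline\lambda)^{-1}f_e\in\cL^q$. The linear map $e\mapsto w_e$ commutes with rotations about $o$. Hence $W=(\sum_e|w_e|^2)^{1/2}$, summed over an orthonormal basis, is a radial function in $\cL^q$.

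Let $\delta\in J_p$. The mean of $x^\delta$ over the sphere of radius $r$ about $o$ is
\[
m_\delta(r)=c_n\int_0^\pi(\cosh r-\sinh r\cos\theta)^{-\delta}\sin^{n-1}\theta\,d\theta .
\]
For $r\geq1$ the expression in parentheses is comparable to $e^{-r}+e^r\theta^2$. Splitting the integral at $\theta=e^{-r}$ gives
\[ m_\delta(r)\lesssim(1+r)e^{-\min(\delta,n-\delta)r}\leq(1+r)e^{-nr/p'}. \]
If $p>1$, then $q'>p'$, and so $m_\delta\in\cL^{q'}(\Hy)$. This is also true for $p=1$. Indeed $x^n$ is harmonic, so $m_n=1$, and Jensen's inequality gives $m_\delta\leq1$. By H\"older's inequality, $\int_\Hy Wx^\delta=\int_\Hy Wm_\delta<\infty$. By the elliptic estimate, $\nabla u$ satisfies the same bound as $u$. Thus $W(|u|+|\nabla u|)$ is integrable.

Choose cutoffs $\kappa_R\in\cC_c^\infty(\Hy)$ which equal $1$ on $B_o(R)$ and have uniformly bounded first and second derivatives. For large $R$,
\[
\int_\Hy\langle u,f_e\rangle=\int_\Hy\langle\kappa_Ru,(\Delta_\Hy-\overline\lambda)w_e\rangle=\int_\Hy\langle[\Delta_\Hy,\kappa_R]u,w_e\rangle .
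\]
The right side tends to zero as $R\to\infty$. Letting $\phi$ concentrate at $o$ gives $u(o)=0$.
\end{proof}

The next proposition transfers a Liouville theorem on $\Hy$ to an estimate on $M$. In this section we take $\Gamma=\overline M$; the localized version is needed in \S\ref{s:eigen}.

\begin{prop}\label{prop:apriori}
Let $\lambda\in\C$, let $\delta_1\leq\delta_2$, and let $\Gamma\subset\overline M$ be closed. Assume that for every $\eta\in\Gamma\cap Y$, the only $k$-form $v$ on $\Hy$ with $\alpha(\eta)^2\Delta_\Hy v=\lambda v$ and $|v|\lesssim x^{\delta_1}+x^{\delta_2}$ is zero. Then there are a constant $C$ and a compact set $K\subset M$ with the following property. If $u\in X_{\delta_1}$ is supported in $\Gamma$ and $(\Delta-\lambda)u\in X_{\delta_2}$, then $u\in X_{\delta_2}$ and
\begin{equation}\label{eq:apriori}
\|u\|_{X_{\delta_2}}\leq C\left(\|(\Delta-\lambda)u\|_{X_{\delta_2}}+\|u\|_{\cL^2(K)}\right).
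\end{equation}
\end{prop}

\begin{proof}
For $0<t\leq1$ let $w_t=\rho^{\delta_1}(\rho+t)^{\delta_2-\delta_1}$. Then $w_t\geq\rho^{\delta_2}$, and $\sup|u|/w_t$ is finite. We show that this supremum is bounded by the right side of \eqref{eq:apriori}, with $C$ and $K$ independent of $t$. The proposition follows by letting $t\to0$.

If there is no such bound, then there are $t_j$, and forms $u_j$ supported in $\Gamma$, with
\[
\sup_M\frac{|u_j|}{w_{t_j}}=1,\qquad \|(\Delta-\lambda)u_j\|_{X_{\delta_2}}+\|u_j\|_{\cL^2(\{\rho\geq1/j\})}\to0 .
\]
Choose $z_j$ with $|u_j(z_j)|\geq w_{t_j}(z_j)/2$. By \eqref{eq:elliptic}, $u_j\to0$ locally uniformly. Hence, along a subsequence, $z_j=(x_j,y_j)\to(0,\eta)$ with $\eta\in\Gamma\cap Y$. Put $v_j=\Phi_j^*u_j/w_{t_j}(z_j)$. Measured in the metric $\Phi_j^*g$,
\[
|v_j(x,y)|\leq\frac{w_{t_j}(\Phi_j(x,y))}{w_{t_j}(z_j)}=x^{\delta_1}\left(\frac{x_jx+t_j}{x_j+t_j}\right)^{\delta_2-\delta_1}\leq\max(x^{\delta_1},x^{\delta_2}).
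\]
The same inequality for the weights shows that $(\Delta_{\Phi_j^*g}-\lambda)v_j\to0$ locally uniformly. By \eqref{eq:rescale} and \eqref{eq:elliptic}, a subsequence converges in $\cC^1_{\rm loc}(\Hy)$ to a solution of $\alpha(\eta)^2\Delta_\Hy v=\lambda v$ with $|v|\lesssim x^{\delta_1}+x^{\delta_2}$. Since $|v_j(1,0)|\geq1/2$, we have $v\neq0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:fredholm}
Let $1\leq p<2$ and $\lambda\notin\Sigma_{p,k}$. Then Proposition \ref{prop:apriori} applies with $\Gamma=\overline M$ and any $\delta_1\leq\delta_2$ in $J_p$. For every $\delta\in J_p$, the operator $\Delta-\lambda:\cD_\delta\to X_\delta$ is Fredholm of index zero. It is invertible if $\lambda$ is not an $\cL^2$ eigenvalue.
\end{prop}

\begin{proof}
The first assertion is Lemma \ref{le:liouville}, applied to $\lambda/\alpha(\eta)^2$. The restriction $\cD_\delta\to\cL^2(K)$ is compact by \eqref{eq:elliptic}. So \eqref{eq:apriori} shows that $\Delta-\lambda$ has finite dimensional kernel and closed range. The index of such operators, finite or not, is locally constant \cite[Chapter IV, \S5]{kato}.

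We claim that $\C\setminus\Sigma_{p,k}$ is connected. The identity $2(\Rea\nu)^2=|\nu^2|+\Rea(\nu^2)$ shows that $\nu_*(\lambda-t)$ is nondecreasing in $t\in\R$. It also shows that the open set $\{\nu_*>\gamma_p\}$ contains a left half-plane. This set is therefore connected, and it remains so if a point is removed. The claim follows from \eqref{eq:Sigmanu}. By Lemma \ref{le:start}, the index is zero throughout $\C\setminus\Sigma_{p,k}$.

Finally, Proposition \ref{prop:apriori} with $\delta_1=\delta$ and $\delta_2=n/p$ shows that the kernel lies in $X_{n/p}\subset\cL^2$.
\end{proof}

Because the spaces are nested, the inverses for different $\delta$ agree on their common domain. We denote them all by $G(\lambda)$. Note that if $0<\nu_*(\lambda)\leq n/2$ and $\lambda\notin Z_k$, then by a suitable choice of $p$ the proposition applies to every $\delta$ with $|\delta-n/2|<\nu_*(\lambda)$. We use this to correct the forms $F_b$.

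\begin{prop}\label{prop:eigenforms}
Let $2<q\leq\infty$, $0<\nu_*(\lambda)<\gamma_q$ and $\lambda\notin Z_k$. Then $\lambda$ is an $\cL^q$ eigenvalue of infinite multiplicity on $k$-forms.
\end{prop}

\begin{proof}
Choose $0<\gamma'<\nu_*(\lambda)<\gamma<\gamma_q$ with $\gamma-\gamma'\leq1$, and put $\delta=n/2-\gamma'$. Let $b$ range over the smooth functions supported in a fixed chart inside the non-empty open set $\{\Rea\nu<\gamma\}$. By Lemma \ref{le:approx}, $(\Delta-\lambda)F_b\in X_\delta$. By Proposition \ref{prop:fredholm}, for all $b$ in a subspace of finite codimension there is $v_b\in\cD_\delta$, depending linearly on $b$, with $(\Delta-\lambda)(F_b-v_b)=0$.

The form $F_b-v_b$ lies in $X_{n/2-\gamma}\subset\cL^q$, and so in the domain of $\Delta_q$. Since $\Rea\nu>\gamma'$ everywhere, \eqref{eq:F} shows that $F_b\notin X_\delta$ when $b\neq0$. Hence $b\mapsto F_b-v_b$ is injective.
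\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The case $p=2$ is Theorem \ref{th:mazzeo}. By duality we may assume that $1\leq p<2$. Let $R(\lambda)$ be the $\cL^2$ resolvent, and let $\cL^\infty_c$ be the space of bounded $k$-forms with compact support.

\smallskip
\emph{Step 1: the resolvent set.} Let $\lambda\notin\Sigma_{p,k}\cup\sigma(2,k)$. For $f\in\cL^\infty_c$ we have $G(\lambda)f\in X_{n/p}\subset\cL^2$, so $G(\lambda)f=R(\lambda)f$. The same holds for $\overline\lambda$. The two endpoints of $J_p$ give
\[
\|R(\lambda)f\|_{X_{n/p}}\lesssim\|f\|_{X_{n/p}},\qquad \|R(\overline\lambda)f\|_{X_{n/p'}}\lesssim\|f\|_{X_{n/p'}} .
\]
By the second bound, for $f,\phi\in\cL_c^\infty$,
\[
\left|\int_M\langle R(\lambda)f,\phi\rangle\right|=\left|\int_M\langle f,R(\overline\lambda)\phi\rangle\right|\lesssim\|\phi\|_{X_{n/p'}}\int_M|f|\,\rho^{n/p'} .
\]
Taking the supremum over $\phi$ gives $\int_M|R(\lambda)f|\,\rho^{n/p'}\lesssim\int_M|f|\,\rho^{n/p'}$.

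We now interpolate after a change of measure, as in \cite{SW}. Put
\[ T=\rho^{-n/p}R(\lambda)\rho^{n/p},\qquad dm=\rho^n\,d{\rm Vol}_g. \]
Since $n/p+n/p'=n$, we have shown that $T$ is bounded on $\cL_c^\infty$ in the norms of both $\cL^\infty(dm)$ and $\cL^1(dm)$. By the Riesz--Thorin theorem it is bounded in the norm of $\cL^p(dm)$. Multiplication by $\rho^{n/p}$ is an isometry from $\cL^p(dm)$ onto $\cL^p$. Therefore
\[ \|R(\lambda)f\|_p\lesssim\|f\|_p,\qquad f\in\cL_c^\infty. \]
By density and Lemma \ref{le:start}, $R(\lambda)$ extends to a bounded right inverse of $\Delta_p-\lambda$. The operator $\Delta_p-\lambda$ is also injective, since $\cL^p$ eigenforms lie in $\cL^2$. Thus $\lambda\notin\sigma(p,k)$.

\smallskip
\emph{Step 2: isolated eigenvalues.} Let $\lambda\in\sigma(2,k)\setminus\Sigma_{p,k}$. Since $\Sigma_{2,k}\subset\Sigma_{p,k}$, Theorem \ref{th:mazzeo} shows that $\lambda$ is an isolated $\cL^2$ eigenvalue with a finite dimensional eigenspace $E$. By Step 1, for $\zeta$ in a punctured disc about $\lambda$ and $f\in\cL_c^\infty$,
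\[ (\Delta_p-\zeta)^{-1}f=R(\zeta)f=G(\zeta)f. \]
These expressions are holomorphic in $\zeta$ with values in $\cL^p$, $\cL^2$ and $X_{n/p}$ respectively, so they have the same Laurent coefficients. Hence the $\cL^p$ resolvent has a simple pole at $\lambda$, and its Riesz projection agrees on $\cL_c^\infty$ with the orthogonal projection onto $E$. The latter maps $\cL_c^\infty$ onto $E$, because $E$ is finite dimensional. It follows that
\begin{equation}\label{eq:Edecay}
E\subset\cL^p\cap X_{n/p},
\end{equation}
and that the Riesz projection is $f\mapsto\sum_i\big(\int\langle f,e_i\rangle\big)e_i$ for an orthonormal basis $e_i$ of $E$. Its adjoint is given by the same formula. So $E$ is the eigenspace in both $\cL^p$ and $\cL^{p'}$, and $\Delta_p-\lambda$ is Fredholm.

\smallskip
\emph{Step 3: the essential spectrum.} By Proposition \ref{prop:eigenforms}, $\Delta_{p'}-\lambda$ has infinite dimensional kernel for every non-real $\lambda$ with $\nu_*(\lambda)<\gamma_p$. These points are dense in $\bigcup_AAQ_{p,k}$, and the essential spectrum is closed. If $2k=n+1$, then the $\cL^2$ harmonic forms lie in $\cL^{p'}$, so $\Delta_{p'}$ has infinite dimensional kernel. Hence the essential spectrum of $\Delta_{p'}$, which is that of $\Delta_p$, contains $\Sigma_{p,k}$. By Steps 1 and 2 it contains nothing else.
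\end{proof}

\begin{proof}[Proofs of Theorems \ref{th1} and \ref{th2} and Corollary \ref{cor1}]
Theorem \ref{th2} is the case $k=0$ of Theorem \ref{th3}, since $\sigma(2,0)=\Sigma_2\cup\cE$. For $p=1$ the regions in \eqref{eq:Sigma} increase with $A$ and contain $[0,\infty)$. This gives Theorem \ref{th1}.

The point in Corollary \ref{cor1} is not real, so it is in the spectrum exactly when it is in $\Sigma_p$. It lies in the region of \eqref{eq:Sigma} with parameter $A'$ if and only if $2A\geq A^2/A'+A'$, that is, if and only if $A'=A$.
\end{proof}

\section{Eigenvalues}\label{s:eigen}

From now on $k=0$. To treat the real axis and the boundary of $\Sigma_p$, we need the exact rate of decay of solutions. Put
\[ s=s(y,\lambda)=\frac n2+\nu(y,\lambda),\qquad s_*=\frac n2+\nu_*(\lambda). \]
Then $\lambda=\alpha^2s(n-s)$, and $s_*=n/2$ exactly when $\lambda\in\Sigma_2$. For $p\neq2$ the interior of $\Sigma_p$ is $\{\nu_*<\gamma_p\}$, because $\nu_*(\lambda-t)$ is strictly increasing in $t$ wherever it is positive.

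\begin{Def}
For a $\cC^1$ function $u$ on $M$, let
\[ N_{\lambda,\beta}(u)=\sup_{(0,x_0]\times Y}x^{-\beta}\big(|(D-s)u|+x|\pa_yu|\big), \]
where $|\pa_yu|$ is measured in a fixed metric on $Y$. We call $u$ \emph{outgoing at $\lambda$} if $N_{\lambda,\beta}(u)<\infty$ for $\beta=s_*+1/4$.
\end{Def}

With $v=(D-s)u$ we have
\begin{equation}\label{eq:integrate}
u(x,y)=(x/x_0)^su(x_0,y)-\int_x^{x_0}(x/t)^s\,v(t,y)\,\frac{dt}{t}.
\end{equation}
It follows that an outgoing function satisfies
\begin{equation}\label{eq:decay}
|u|+|\nabla u|\lesssim x^{m(y)},\qquad m(y)=\min\{\Rea s(y,\lambda),\ s_*+1/8\}.
\end{equation}
It also follows that on $U=\{y:\Rea s(y,\lambda)<s_*+1/8\}$ there is a bounded continuous function $u_\pa$ such that, uniformly on $U$,
\begin{equation}\label{eq:leading}
u(x,y)=x^{s}u_\pa(y)+O(x^{s_*+1/4}).
\end{equation}
Expansions of this kind are obtained from a parametrix in \cite{borthwick}. We give a direct proof of what we need.

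\begin{lem}\label{le:outgoing}
Assume that $n/2<s_*\leq n$. If $u\in X_\delta$ for some $\delta>n/2$, and $f=(\Delta-\lambda)u\in\cC_c^\infty(M)$, then $u$ is outgoing at $\lambda$.
\end{lem}

\begin{proof}
By Propositions \ref{prop:apriori} and \ref{prop:fredholm}, $u\in X_\delta$ for every $\delta<s_*$. Fix $\delta\in(n/2,s_*)$ with $\delta+1\geq s_*+1/4$. The covariant derivatives of $u$ are also $O(\rho^\delta)$.

Let $V$ be a vector field on $Y$, and let $\Psi_t$ be the flow of $\chi(x)V$. This flow preserves $\rho$, and $\Psi_t^*\overline g$ depends smoothly on $t$. Hence
\[ (\Delta-\lambda)(\Psi_t^*u-u)=(\Delta-\Delta_{\Psi_t^*g})\Psi_t^*u+\Psi_t^*f-f \]
is $O(t)$ in $X_\delta$. By \eqref{eq:apriori} and \eqref{eq:elliptic}, the quotient $(\Psi_t^*u-u)/t$ and its gradient are $O(\rho^\delta)$, uniformly for small $t$. Letting $t\to0$ gives $|Vu|+|\nabla Vu|\lesssim x^\delta$.

Therefore $x\pa_yu$ and $x^2Lu$ are $O(x^{\delta+1})$. With $v=(D-s)u$, formula \eqref{eq:Delta} now gives $(D-n+s)v=O(x^{\delta+1})$, that is,
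\[ D(x^{s-n}v)=O(x^{\Rea s-n+\delta+1}). \]
Since $v=O(x^\delta)$ and $\Rea s+\delta>n$, the function $x^{s-n}v$ tends to zero as $x\to0$. Integrating from $x=0$ gives $v=O(x^{\delta+1})$.
\end{proof}

To reach $\Sigma_2$ we need a second Liouville theorem.

\begin{lem}\label{le:liouville2}
Let $s\in\C$ with $\Rea s\geq n/2$, and let $n/2<\delta_1\leq\delta_2$. Suppose that $\Delta_\Hy u=s(n-s)u$ on $\Hy$, and that
\[ |(D-s)u|+x|\pa_yu|\lesssim x^{\delta_1}+x^{\delta_2}. \]
Then $u=x^s(c_0+c\cdot y)$ for some $c_0\in\C$ and $c\in\C^n$.
\end{lem}

\begin{proof}
Integrating the hypothesis gives $|u|+|Du|\lesssim(x^l+x^{-l})(1+|y|)$ for some $l$. So we may take the Fourier transform $\hat u(x,\xi)$ in $y$, as a tempered distribution. With $\nu=s-n/2$, the distribution $w=x^{-n/2}\hat u$ satisfies the modified Bessel equation $D^2w=(\nu^2+x^2|\xi|^2)w$. On $\{\xi\neq0\}$ its Wronskians with $I_\nu(x|\xi|)$ and $K_\nu(x|\xi|)$ are independent of $x$. Hence
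\[ w=K_\nu(x|\xi|)\,T_1+I_\nu(x|\xi|)\,T_2,\qquad T_2=K_\nu Dw-wDK_\nu, \]
for distributions $T_1,T_2$ on $\R^n\setminus\{0\}$. As $x\to\infty$, $K_\nu$ decays exponentially and $w$ grows at most polynomially. So $T_2=0$.

The identity $tK_\nu'(t)-\nu K_\nu(t)=-tK_{\nu+1}(t)$ now gives, on $\{\xi\neq0\}$,
\[
x^{s-n}(D-s)\hat u=-|\xi|^{-\nu}(x|\xi|)^{\nu+1}K_{\nu+1}(x|\xi|)\,T_1\longrightarrow-2^\nu\Gamma(\nu+1)|\xi|^{-\nu}T_1
\]
as $x\to0$. By hypothesis, $x^{s-n}(D-s)u\to0$ uniformly in $y$. So $T_1=0$.

Thus $u(x,\cdot)$ is a polynomial. Its gradient is bounded, so it is affine. The equation then reduces to $D\big(x^{s-n}(D-s)u\big)=0$. Letting $x\to0$ again gives $(D-s)u=0$.
\end{proof}

The next estimate is a pointwise form of the limiting absorption principle; compare \cite{borthwick}. It holds at every point of $\Sigma_2$, including the endpoint and the values $n^2\alpha(y)^2/4$.

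\begin{prop}\label{prop:lap}
Let $\lambda\in\Sigma_2$ and $\beta=n/2+1/4$. There are a constant $C$ and a compact set $K\subset M$ such that
\[ \|u\|_{X_{n/2}}+N_{\zeta,\beta}(u)\leq C\left(\|(\Delta-\zeta)u\|_{X_\beta}+\|u\|_{\cL^2(K)}\right) \]
whenever $\zeta=\lambda+i\eps$ with $0<\eps\leq1$, and $u$ is smooth with $N_{\zeta,\beta}(u)<\infty$. For all small $\eps$, this applies to $u=R(\zeta)f$ for every $f\in\cC_c^\infty(M)$.
\end{prop}

\begin{proof}
The last assertion follows from Lemma \ref{le:outgoing}, because $R(\zeta)f=G(\zeta)f$. Since $\Rea s\geq n/2$, formula \eqref{eq:integrate} gives, uniformly in $\eps$,
\begin{equation}\label{eq:half}
\|u\|_{X_{n/2}}\lesssim N_{\zeta,\beta}(u)+\sup_{\rho\geq x_0}|u| .
\end{equation}
In view of \eqref{eq:elliptic}, it remains to bound $N_{\zeta,\beta}(u)$. If there is no such bound, then there are $\zeta_j\to\zeta_\infty$ and $u_j$ with
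\[ N_{\zeta_j,\beta}(u_j)=1,\qquad \|(\Delta-\zeta_j)u_j\|_{X_\beta}\to0,\qquad u_j\to0\ \text{ in }\cC^1_{\rm loc}(M). \]
Choose points $z_j=(x_j,y_j)$ at which the expression defining $N_{\zeta_j,\beta}(u_j)$ is at least $1/2$. Along a subsequence, $z_j\to(0,\eta)$.

For $\Ima\zeta\geq0$ the roots $\nu$ all lie in one closed quadrant. Any two of them therefore satisfy $|\nu-\tilde\nu|^2\leq|\nu^2-\tilde\nu^2|$. So $s(y,\zeta)$ is H\"older continuous of order $1/2$ in $(y,\zeta)$. In particular, $s_j=s(y_j,\zeta_j)$ tends to $s_\infty=s(\eta,\zeta_\infty)$. Put
\[ v_j=x_j^{-\beta}\big(u_j\circ\Phi_j-u_j(z_j)\,x^{s_j}\big). \]
The following estimates hold uniformly on compact subsets of $\Hy$. By \eqref{eq:half}, $x_j^{-\beta}u_j\circ\Phi_j=O(x_j^{-1/4})$. Also $s(y_j+x_jy,\zeta_j)-s_j=O(x_j^{1/2})$. Hence
\[
(D-s_j)v_j=x_j^{-\beta}\big((D-s)u_j\big)\circ\Phi_j+O(x_j^{1/4}),\qquad x\pa_yv_j=x_j^{-\beta}(x\pa_yu_j)\circ\Phi_j .
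\]
Both are locally bounded, and $v_j(1,0)=0$, so the $v_j$ are locally bounded. By \eqref{eq:Delta}, $(\Delta_{\Phi_j^*g}-\zeta_j)x^{s_j}=O(x_j)$. Therefore
\[ (\Delta_{\Phi_j^*g}-\zeta_j)v_j=o(1)+O(x_j^{3/4})\to0. \]

A subsequence thus converges in $\cC^1_{\rm loc}$ to a solution of $\Delta_\Hy v=s_\infty(n-s_\infty)v$ with
\[ |(D-s_\infty)v|+x|\pa_yv|\lesssim x^\beta, \]
and the left side is not zero at $(1,0)$. By Lemma \ref{le:liouville2}, $v=x^{s_\infty}(c_0+c\cdot y)$. Since $1+\Rea s_\infty>\beta$, the bound for large $x$ forces $c=0$. But then the left side vanishes identically, a contradiction.
\end{proof}

The last ingredient is unique continuation at infinity, which is due to Mazzeo \cite{mazzeo91}. We include a short proof of the case that we use.

\begin{lem}\label{le:uc}
Let $\lambda\in\R$ and $\Delta u=\lambda u$ on $M$. Let $U'\subset Y$ be open and non-empty. If $u=O(x^l)$ for every $l$, locally uniformly over $U'$, then $u=0$.
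\end{lem}

\begin{proof}
We may assume that $u$ is real. Take a non-zero $b\in\cC_c^\infty(U')$ with $0\leq b\leq1$. Put $\theta=x/b(y)$ where $b>0$, and work on the set $\{\theta<3\eps\}$ for a small $\eps$. There $x\leq\theta$, and each covariant derivative of $\log b$ or of $a$ of positive order is $O(\theta)$. By \eqref{eq:g}, $\Hess(-\log x)=a^2x^{-2}h+O(x)$. So the function $\varphi=-\log\theta+\theta^{1/2}$ satisfies
\[ \Hess\varphi=\left(1-\tfrac12\theta^{1/2}\right)a^2\,\frac{h}{x^2}+\tfrac14\theta^{1/2}\,\frac{dx^2}{x^2}+O(\theta), \]
and the covariant derivatives of the error are $O(\theta)$ as well. For small $\eps$ it follows that
\[ \Hess\varphi\gtrsim\theta^{1/2}g,\qquad |\nabla\varphi|\approx1,\qquad |\Delta^2\varphi|\lesssim\theta^{1/2}. \]

Let $\kappa=\kappa(\theta)$ be a cutoff which equals $1$ for $\theta\leq\eps$ and $0$ for $\theta\geq2\eps$. For $\tau>0$, the function $v=e^{\tau\varphi}\kappa u$ and its derivatives decay faster than any power of $x$. This justifies integration by parts. The operator $e^{\tau\varphi}(\Delta-\lambda)e^{-\tau\varphi}$ has symmetric part $S=\Delta-\lambda-\tau^2|\nabla\varphi|^2$ and antisymmetric part $S'=\tau(2\nabla\varphi\cdot\nabla-\Delta\varphi)$. We have
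\begin{align*}
\|(S+S')v\|_2^2&\geq\int_M v\,[S,S']v\\
&=\int_M4\tau\Hess\varphi(\nabla v,\nabla v)+\big(4\tau^3\Hess\varphi(\nabla\varphi,\nabla\varphi)-\tau\Delta^2\varphi\big)v^2 .
\end{align*}
For large $\tau$ this gives
\[ \tau^3\int_M\theta^{1/2}e^{2\tau\varphi}|\kappa u|^2\lesssim\int_{\{\eps\leq\theta\leq2\eps\}}e^{2\tau\varphi}\big|[\Delta,\kappa]u\big|^2 . \]
Since $\varphi$ is strictly decreasing in $\theta$, letting $\tau\to\infty$ shows that $u=0$ on $\{\theta<\eps\}$. As $M$ is connected, interior unique continuation gives $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
(i) By Proposition \ref{prop:eigenforms}, only $\lambda\in\Sigma_2$ remains to be considered. Let $\beta=n/2+1/4$ and $0<\gamma<\min(\gamma_p,1/4)$. Let $\mathcal B$ be an inner product space, of any finite dimension $d$, of smooth functions supported in a chart inside $\{\Rea\nu<\gamma\}$. By Lemma \ref{le:approx}, $F_b\in\cL^p$ and $f_b=(\Delta-\lambda)F_b\in X_\beta$ for $b\in\mathcal B$. Near $Y$ we have $(D-s)F_b=-b\,x^{n/2-\nu}$. So $F_b$ is outgoing at $\lambda$ only if $b=0$.

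Choose cutoffs $\kappa_j\in\cC_c^\infty(M)$ with $0\leq\kappa_j\leq1$ and $\kappa_j=1$ on $\{\rho\geq1/j\}$. Let $K$ be as in Proposition \ref{prop:lap}. For each large $j$, the pairs
\[ \big(b,\ R(\lambda+i/j)(\kappa_jf_b)\big),\qquad b\in\mathcal B, \]
form a space of dimension $d$. Choose a basis of it which is orthonormal in $\mathcal B\oplus\cL^2(K)$. By Proposition \ref{prop:lap} and \eqref{eq:elliptic}, these bases converge along a subsequence in $\mathcal B\oplus\cC^1_{\rm loc}(M)$. The limits are orthonormal. They span a $d$-dimensional space of pairs $(b,v)$ in which $v\in X_{n/2}\subset\cL^p$ is outgoing at $\lambda$ and $(\Delta-\lambda)v=f_b$.

For each such pair, $F_b-v$ lies in the kernel of $\Delta_p-\lambda$. If $F_b-v=0$, then $F_b$ is outgoing, so $b=0$ and $v=0$. The multiplicity is therefore at least $d$, for every $d$.

\smallskip
(ii) The points of $\cE$ are $\cL^p$ eigenvalues, because $\cL^2$ eigenfunctions are bounded. By (i) and Theorem \ref{th2}, it remains to exclude boundary points $\lambda$ of $\Sigma_p$ which are not in $\cE$. For these $s_*=n/p'$. We allow $p=\infty$ for the moment.

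Let $u\in\cL^p$ solve $\Delta u=\lambda u$, and let $f\in\cC_c^\infty(M)$. By Proposition \ref{prop:fredholm} and Lemma \ref{le:outgoing}, $w=G(\lambda)f$ exists and is outgoing. Let $\kappa_\eps$ be cutoffs which vanish for $\rho\leq\eps$, equal $1$ for $\rho\geq2\eps$, and have uniformly bounded first and second covariant derivatives. For small $\eps$,
\[ 0=\int_Mu\,(\Delta-\lambda)(\kappa_\eps w)=\int_Muf+\int_Mu\,[\Delta,\kappa_\eps]w. \]
By \eqref{eq:decay} and H\"older's inequality,
\begin{equation}\label{eq:pairing}
\left|\int_Muf\right|\lesssim\|u\|_{\cL^p(\{\eps\leq\rho\leq2\eps\})}\left(\int_Y\eps^{\,p'm(y)-n}\,dy\right)^{1/p'} .
\end{equation}
The second factor is bounded, since $m\geq n/p'$. For $p<\infty$ the first factor tends to zero with $\eps$. As $f$ is arbitrary, $u=0$.

\smallskip
(iii) The constants are eigenfunctions with eigenvalue $0$. Let $\lambda\neq0$ be a boundary point of $\Sigma_\infty$. Then $\lambda$ is not real, and $s_*=n$. The equality $\Rea s(y,\lambda)=n$ means that $\Rea\lambda=(\Ima\lambda)^2/(n^2\alpha(y)^2)$. So it holds exactly on $\{\alpha=\alpha_1\}$. If this set has measure zero, then the second factor in \eqref{eq:pairing} tends to zero by dominated convergence, and $\lambda$ is not an eigenvalue.

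Otherwise, choose a compact set $Z\subset\{\alpha=\alpha_1\}$ of positive measure inside a chart. On $Z$ the function $s$ has a constant value $s_1$, with $\Rea s_1=n$. Write $|\cdot|_\eta$ for the norm defined by $h(0,\eta,dy)$. For $\eta\in Z$, the power of the Poisson kernel
\[ P_\eta(x,y)=\left(\frac{x}{\alpha_1^{-2}x^2+|y-\eta|_\eta^2}\right)^{s_1} \]
satisfies $\Delta_{g_\eta}P_\eta=\lambda P_\eta$. This function and its derivatives with respect to $D$ and $x\pa_y$ are $O\big(x^n(x+|y-\eta|)^{-2n}\big)$.

Let $\kappa\in\cC^\infty(\overline M)$ be supported over the chart and equal to $1$ near $\{0\}\times Z$. Put $F=\kappa\int_ZP_\eta\,d\eta$. Then $F$ is bounded. The coefficients of $\Delta$ and $\Delta_{g_\eta}$ differ by $O(x+|y-\eta|)$, so near $Y$
\[ |(\Delta-\lambda)F|\lesssim x^n+\int_Z\frac{x^n\,d\eta}{(x+|y-\eta|)^{2n-1}}\lesssim x(1+|\log x|). \]
Thus $(\Delta-\lambda)F\in X_{1/2}$. Since $|1/2-n/2|<\nu_*(\lambda)$, Proposition \ref{prop:fredholm} provides $v\in X_{1/2}$ with $(\Delta-\lambda)(F-v)=0$.

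It remains to see that $F\neq v$. Let $y$ be a point of density of $Z$. The substitution $\eta=y+x\xi$ and dominated convergence give
\[
\lim_{x\to0}x^{s_1-n}F(x,y)=\int_{\R^n}\big(\alpha_1^{-2}+|\xi|_y^2\big)^{-s_1}d\xi=c_y\,\frac{\Gamma(s_1-n/2)}{\Gamma(s_1)},\qquad c_y\neq0.
\]
The limit is not zero, and $|x^{s_1-n}|=1$. So $F\notin X_{1/2}$, and $F-v$ is a non-zero bounded eigenfunction.

\smallskip
(iv) The first assertion follows from \eqref{eq:elliptic}, and the case $\lambda<\ell_p$ is part of Theorem \ref{th2}. Let $u\neq0$ be any $\cL^2$ eigenfunction, with eigenvalue $\lambda>0$.

We first show that $u$ is outgoing at $\lambda$. If $\lambda\notin\Sigma_2$, then $n/2<s_*<n$, and $\lambda\notin\Sigma_q$ for some $q<2$. So \eqref{eq:Edecay} and Lemma \ref{le:outgoing} apply. If $\lambda\in\Sigma_2$, take $f_j\in\cC_c^\infty(M)$ converging to $u$ in $\cL^2$, and take $\eps_j\downarrow0$ with $\eps_j\|f_j\|_{X_{n/2+1/4}}\leq1$. The operator $-i\eps_jR(\lambda+i\eps_j)$ is a contraction on $\cL^2$ which fixes $u$. Hence $u_j=-i\eps_jR(\lambda+i\eps_j)f_j$ converges to $u$ in $\cL^2$, and by \eqref{eq:elliptic} in $\cC^1_{\rm loc}$. Applying Proposition \ref{prop:lap} to $u_j$ and passing to the limit shows that $u$ is outgoing.

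Next we show that $u_\pa$ cannot vanish on a non-empty open set $U'\subset U$. If it does, then by \eqref{eq:leading} we have $u=O(x^\delta)$ locally uniformly over $U'$, with $\delta=s_*+1/4$. Suppose that this holds for some $\delta\geq s_*+1/4$, and let $b\in\cC_c^\infty(U')$. By \eqref{eq:Delta} and \eqref{eq:elliptic},
\[ \chi bu\in X_\delta,\qquad (\Delta-\lambda)(\chi bu)=[\Delta,\chi b]u\in X_{\delta+1}. \]
The hypothesis of Proposition \ref{prop:apriori} holds at each $\eta\in U'$, with $\delta_1=\delta$ and $\delta_2=\delta+1$. Indeed, by the elliptic estimate and Lemma \ref{le:liouville2}, a solution on $\Hy$ with the given bound has the form $x^{s(\eta,\lambda)}(c_0+c\cdot y)$. It must vanish, because $\Rea s(\eta,\lambda)<\delta$. Hence $\chi bu\in X_{\delta+1}$. By induction $u$ vanishes to infinite order over $U'$, contradicting Lemma \ref{le:uc}.

If $\lambda>\ell_p$, then $s_*<n/p$. So there is a non-empty open subset of $U$ on which $\Rea s<n/p$ and $u_\pa\neq0$. For each $y$ in this set, \eqref{eq:leading} gives $\int_0^{x_0}|u|^px^{-n-1}dx=\infty$. Thus $u\notin\cL^p$.

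If $\lambda=\ell_p$, then $s$ is real and $s_*=n/p$. The remainder in \eqref{eq:leading} is in $\cL^p$. By \eqref{eq:decay}, so is the part of $u$ over $Y\setminus U$. Hence $u\in\cL^p$ if and only if
\[ \int_U|u_\pa(y)|^p\int_0^{x_0}x^{\,p(s-s_*)-1}\,dx\,dy<\infty . \]
Here $s$ is a smooth function of $\alpha\in[\alpha_0,\alpha_1]$ with positive derivative. So the inner integral is comparable to $(\alpha-\alpha_0)^{-1}$, which completes the proof.
\end{proof}

\begin{remark}
The criterion at $\lambda=\ell_p$ can often be decided from $\alpha$ alone. If $(\alpha-\alpha_0)^{-1}$ is integrable, then every $\cL^2$ eigenfunction with eigenvalue $\ell_p$ lies in $\cL^p$. This is the case when $n\geq3$ and the minima of $\alpha$ are nondegenerate. If $\alpha=\alpha_0$ on a non-empty open set, then no such eigenfunction lies in $\cL^p$, since $u_\pa$ cannot vanish identically on that set.
\end{remark}

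\section{Concluding Remarks}\label{s:conclude}

Theorem \ref{th2} shows that the inner region of Charalambous and Rowlett is the whole essential spectrum. Their outer region is built from two global quantities, the bottom of the $\cL^2$ spectrum and the rate of volume growth, and these may come from different parts of the manifold. The exact answer is local at infinity. Each boundary point contributes the spectrum of the hyperbolic space with the corresponding curvature, and the interior contributes only $\cL^2$ eigenvalues. The eigenvalues on the boundary of $\Sigma_p$ are sensitive to finer information, namely the size of the sets on which $\alpha$ is at or near its extreme values.

For forms of positive degree we have determined the spectrum and the essential spectrum, and Proposition \ref{prop:eigenforms} gives an open set of eigenvalues when $p>2$. We have not proved the full analogue of Theorem \ref{th4} for forms. That would require a version of Lemma \ref{le:liouville2} for the system which couples the tangential and normal components.

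\end{document}
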